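\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A priori bounds for higher-order Dirichlet problems]{A short proof of the a priori bounds for higher-order elliptic Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichel and Weth proved an $L^\infty$-bound for all solutions, of either sign, of the $2m$-th order Dirichlet problem $Lu=f(x,u)$, where $f$ grows like a superlinear, subcritical power $|u|^q$. We give a short proof of their theorem. The two limit problems of the blow-up, on $\R^N$ and on a half-space, are excluded by one argument. In logarithmic polar coordinates, subcriticality improves a reflection inequality by a fixed amount, and this rules out a first contact. The only tools are the linear $L^p$-estimate and the explicit Green functions. No earlier Liouville theorem is used.
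\end{abstract}

\maketitle

\section{Introduction}

A priori bounds are what allows degree theory to be applied to elliptic problems without variational structure. This paper deals with such bounds for
\begin{equation}\label{basic}
Lu=f(x,u)\ \text{ in }\Omega,\qquad
u=\partial_\nu u=\ldots=\partial_\nu^{m-1}u=0\ \text{ on }\partial\Omega,
\end{equation}
where $m,N\geq1$, $\nu$ is the outer normal of $\Omega\subset\R^N$, and
$$
L=\Bigl(-\sum_{i,j=1}^N a_{ij}(x)\partial_i\partial_j\Bigr)^m+\sum_{|\alpha|\le 2m-1}b_\alpha(x)\partial^\alpha .
$$
The matrix $(a_{ij})$ is uniformly positive definite, $a_{ij}\in C^{2m-2}(\overline\Omega)$, $b_\alpha\in L^\infty(\Omega)$, and $f$ is bounded on bounded sets. A solution is a function that lies in $W^{2m,p}(\Omega)$ for all $p<\infty$ and satisfies the equation almost everywhere. By linear regularity theory, this covers every bounded strong solution. The exponent $q$ is called subcritical if
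\begin{equation}\label{sub}
q>1\qquad\text{and}\qquad \sigma:=N-\tfrac12(q+1)(N-2m)>0 .
\end{equation}
This means $q>1$ for $N\le2m$, and $1<q<\frac{N+2m}{N-2m}$ for $N>2m$. We give a new proof of the main result of \cite{RW}.

\begin{theorem}[Reichel, Weth]\label{main}
Let $\Omega$ be a bounded domain of class $C^{2m}$ and let $q$ be subcritical. Assume that, uniformly in $x$,
$$
\lim_{s\to+\infty}\frac{f(x,s)}{s^q}=h(x),\qquad
\lim_{s\to-\infty}\frac{f(x,s)}{|s|^q}=k(x),
$$
with positive functions $h,k\in C(\overline\Omega)$. Then all solutions of \eqref{basic} obey a common bound $\|u\|_\infty\le C$.
\end{theorem}

With $s_\pm=\max\{\pm s,0\}$, the hypotheses on $f$ say that for each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{asym}
|f(x,s)-h(x)s_+^q-k(x)s_-^q|\le\delta|s|^q+C_\delta\qquad\text{on }\Omega\times\R .
\end{equation}
The bound depends only on $L,\Omega,q,h,k$ and the numbers $C_\delta$.

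\begin{remark}\label{rem}
{\rm (a)} The local boundedness of $f$ and the dependence on $C_\delta$ are tacit in \cite{RW}. This dependence cannot be dropped: any $u_0\in C_c^\infty(\Omega)$ solves \eqref{basic} for $f=|s|^q+Lu_0-|u_0|^q$, and here $h=k=1$.

{\rm (b)} As in \cite{RW}, the bound for $Lu=\gamma f(x,u)$ is uniform in $\gamma\ge\gamma_0>0$.
\end{remark}

The blow-up method of Gidas and Spruck \cite{GS} reduces Theorem~\ref{main} to a Liouville theorem. From now on $D$ is either $\R^N$ or $\R^N_+=\{x_1>0\}$, and $g(s)=c_+s_+^q+c_-s_-^q$ with $c_\pm>0$. The limit problem is
\begin{equation}\label{limit}
(-\Delta)^mu=g(u)\ \text{ in }D,\qquad
u=\partial_1u=\ldots=\partial_1^{m-1}u=0\ \text{ on }\partial D,
\end{equation}
where the Dirichlet conditions are void for $D=\R^N$.

\begin{theorem}\label{liouville}
If $q$ is subcritical, then $u\equiv0$ is the only bounded solution $u\in C^{2m}(\overline D)$ of \eqref{limit}.
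\end{theorem}

Theorem~\ref{liouville} is known, and it carries the difficulty of Theorem~\ref{main}. On $\R^N$, Reichel and Weth prove that $u\ge0$ and then quote the Liouville theorem of Lin \cite{Lin} and Wei, Xu \cite{WX}. On $\R^N_+$ they obtain a Green representation by exhausting the half-space with balls. They go on with a Kelvin transform, moving planes based on \cite{BGW} and on the Hardy--Littlewood--Sobolev inequality, and the analysis of an ordinary differential equation. Unbounded solutions were treated later in \cite{RW2} and by Fang, Chen \cite{FC}.

The closest earlier work is the method of scaling spheres of Dai and Qin \cite{DQ,DQ2}. Dai, Qin and Zhang \cite{DQZ} applied it to the integral equation on the half-space for $N>2m$. There one reflects in concentric spheres. The spheres are started and continued by Hardy--Littlewood--Sobolev estimates on sets of small measure, and an iteration of lower bounds gives the contradiction.

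We take from these papers the plan of proving radial monotonicity with concentric spheres. The difference lies in how the monotonicity is proved. For both choices of $D$, a nontrivial solution gives a positive function $w$ on a cylinder with
$$
e^{-\eps t}w=\Gamma*w^q,\qquad \eps=\sigma/q>0,
$$
where the kernel $\Gamma$ is symmetric and decreasing in the axial variable $t$. Hence, if $w(\lambda+r,\cdot)\ge w(\lambda-r,\cdot)$ for all $r>0$, then even $w(\lambda+r,\cdot)\ge e^{2\eps r}w(\lambda-r,\cdot)$. So the mean slope of $\log w$ over intervals with centre $\lambda$ cannot reach zero for a first time. It follows that $w$ increases, which the equation visibly forbids. This use of the gain $\eps$ appears to be new. It replaces the integral inequalities, narrow domain principles and Hopf lemmas that usually keep the spheres moving. No iteration and no sign information on $(-\Delta)^ju$ are needed.

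The other ingredients have known sources. Arguing at a first contact goes back to Alexandrov and Serrin \cite{Se}. Moving spheres and their integral form are developed in \cite{LZ,Li,CLO}, and reflection on the cylinder appears, for instance, in \cite{BM,LLZ}. Our Green representation is obtained by truncating the kernel, in the spirit of the whole-space results of Caristi, D'Ambrosio, Mitidieri \cite{CDM} and Ng\^o, Ye \cite{NY}.

Section~\ref{sec:blow} derives Theorem~\ref{main} from Theorem~\ref{liouville}. Section~\ref{sec:green} contains the Green representation, and Section~\ref{sec:liouville} the proof of Theorem~\ref{liouville}. The half-space theorem of \cite{RW} also covers the critical exponent. That case plays no role in Theorem~\ref{main}, and we recover it in the Appendix.

\section{Proof of Theorem \ref{main} -- the blow-up argument}\label{sec:blow}

Write $B_R=\{|x|<R\}$ and $D_R=D\cap B_R$. We use the classical local estimate from \cite[Section 15]{ADN}.

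\begin{theorem}[Agmon, Douglis, Nirenberg]\label{adn}
Let $1<p<\infty$. Let $A$ be a uniformly elliptic operator of order $2m$ on $D_{2R}$ with real, bounded coefficients, the leading ones being uniformly continuous. If $v\in W^{2m,p}(D_{2R})$ satisfies the Dirichlet conditions on $\partial D\cap B_{2R}$, then
$$
\|v\|_{W^{2m,p}(D_R)}\le C\bigl(\|Av\|_{L^p(D_{2R})}+\|v\|_{L^p(D_{2R})}\bigr).
$$
Here $C$ depends only on $N,m,p,R$, the ellipticity constant, a bound for the coefficients and the modulus of continuity of the leading ones.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u_n$ solves \eqref{basic} with a nonlinearity $f_n$, that all $f_n$ satisfy \eqref{asym} with the same constants, and that $M_n:=\|u_n\|_\infty=|u_n(x_n)|\to\infty$. We may assume $x_n\to\bar x\in\overline\Omega$.

Choose $C^{2m}$-coordinates near $\bar x$ in which $\bar x=0$, the domain coincides locally with $\R^N$ or $\R^N_+$, and the principal part of $L$ at $0$ is $(-\Delta)^m$. For this, flatten the boundary if $\bar x\in\partial\Omega$, normalize the quadratic form by a linear map, and rotate. In these coordinates $L=\sum_{|\alpha|\le2m}c_\alpha\partial^\alpha$, with bounded coefficients that are continuous for $|\alpha|=2m$.

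Put $r_n=M_n^{(1-q)/(2m)}\to0$. If $\bar x\in\partial\Omega$ and $x_{n,1}/r_n$ has a bounded subsequence, pass to it, set $D=\R^N_+$, and let $z_n$ be the projection of $x_n$ onto $\partial D$. Otherwise set $D=\R^N$ and $z_n=x_n$. For each $R$, the functions
$$
v_n(y)=M_n^{-1}u_n(z_n+r_ny)
$$
are defined on $D_R$ for large $n$ and satisfy the Dirichlet conditions on $\partial D\cap B_R$. Moreover $|v_n|\le1$, with equality at the points $(x_n-z_n)/r_n$, which stay bounded. The equation becomes
$$
\sum_{|\alpha|\le2m}r_n^{2m-|\alpha|}c_\alpha(z_n+r_ny)\,\partial^\alpha v_n
=M_n^{-q}f_n(z_n+r_ny,M_nv_n).
$$
The coefficients converge to those of $(-\Delta)^m$, uniformly on $D_R$. By \eqref{asym}, the right-hand side equals $g(v_n)+o(1)$ uniformly on $D_R$, where $c_+=h(\bar x)$ and $c_-=k(\bar x)$.

Fix $p>N$. By Theorem~\ref{adn}, a subsequence converges weakly in $W^{2m,p}(D_R)$ and strongly in $C^{2m-1}(\overline{D_R})$ for every $R$. The limit $v$ is a strong solution of \eqref{limit} with $\max|v|=1$. Since $g(v)\in C^1(\overline D)$, we may apply Theorem~\ref{adn} to difference quotients of $v$, taken parallel to $\partial D$ if $D=\R^N_+$. The remaining derivative $\partial_1^{2m+1}v$ is then given by the equation. Thus $v\in W^{2m+1,p}(D_R)$ for all $R$, and so $v\in C^{2m}(\overline D)$. This contradicts Theorem~\ref{liouville}.
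\end{proof}

For Remark~\ref{rem}(b), use $r_n=(\gamma_nM_n^{q-1})^{-1/(2m)}$ in the same proof.

\section{Green representation}\label{sec:green}

In this section $q>1$ is arbitrary and $u\in C^{2m}(\overline D)$ is a bounded solution of \eqref{limit}. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and put $\eta_R=\eta(\cdot/R)$.

\begin{lemma}\label{mean}
Let $D=\R^N$. Then $I(R):=R^{-N}\int_{B_R}|u|\to0$ as $R\to\infty$. If $N\le2m$, then $u\equiv0$.
\end{lemma}

\begin{proof}
Testing the equation with $\eta_R$ gives
$$
\min\{c_+,c_-\}\int_{B_R}|u|^q\le\int u\,(-\Delta)^m\eta_R\le CR^{N-2m}I(2R).
$$
Since $I$ is bounded, H\"older's inequality yields $I(R)^q\le CR^{-2m}\to0$. For $N\le2m$ the right-hand side above therefore tends to $0$.
\end{proof}

From now on we may assume $N>2m$ when $D=\R^N$. The Green function is then $G(x,y)=\kappa|x-y|^{2m-N}$. For $D=\R^N_+$ and all $N,m$ it is given by Boggio's formula, see \cite{Bo} and \cite[Section 2.6]{GGS}:
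\begin{equation}\label{boggio}
\begin{aligned}
G(x,y)&=\kappa\,|x-y|^{2m-N}\int_0^{4x_1y_1/|x-y|^2}\frac{z^{m-1}\,dz}{(1+z)^{N/2}}\\
&=\kappa\int_0^{4x_1y_1}\frac{z^{m-1}\,dz}{(|x-y|^2+z)^{N/2}} .
\end{aligned}
\end{equation}
In each case $\kappa$ denotes a positive constant. For $x\in D$, the function $G(x,\cdot)$ is smooth and $m$-polyharmonic on $\overline D\setminus\{x\}$ and satisfies the Dirichlet conditions. Moreover,
\begin{equation}\label{green}
\varphi(x)=\int_DG(x,y)(-\Delta)^m\varphi(y)\,dy
\end{equation}
for every compactly supported $\varphi\in C^{2m}(\overline D)$ that satisfies the Dirichlet conditions.

After rescaling $z$ in \eqref{boggio}, the two Green functions take the same form:
\begin{equation}\label{form}
\begin{gathered}
G(x,y)=\rho(x)\rho(y)K(x,y),\\
K(x,y)=\int_{[0,1]}\bigl(|x-y|^2+4zx_1y_1\bigr)^{-d/2}\,d\mu(z).
\end{gathered}
\end{equation}
Here $\rho(x)=x_1^\ell$ and $d=N-2m+2\ell>0$, where
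\begin{itemize}
\item for $D=\R^N$: $\ell=0$, and $\mu$ is the point mass $\kappa$ at $z=0$;
\item for $D=\R^N_+$: $\ell=m$, and $d\mu=4^m\kappa z^{m-1}dz$.
\end{itemize}

\begin{proposition}\label{rep}
We have $u(x)=\int_DG(x,y)g(u(y))\,dy$ for all $x\in D$.
\end{proposition}

\begin{proof}
Fix $x\in D$ and let $R>2|x|$. Apply \eqref{green} to $\varphi=\eta_{2R}u$, and split $G(x,\cdot)=\eta_RG(x,\cdot)+\psi_R$. Both $\varphi$ and the smooth function $\psi_R$ satisfy the Dirichlet conditions, so we can move $(-\Delta)^m$ onto $\psi_R$ without boundary terms. Since $(-\Delta)^m\psi_R$ vanishes outside $\{R\le|y|\le2R\}$, this gives
\begin{equation}\label{split}
u(x)=\int_D\eta_R\,G(x,\cdot)\,g(u)+\int_{D_{2R}}u\,(-\Delta)^m\psi_R .
\end{equation}
By homogeneity, $G(x,Ry)=R^{\ell-d}\rho(x)\rho(y)K(x/R,y)$. For $y\in\overline D$ with $1\le|y|\le2$ we have $|x/R-y|\ge\frac12$. By \eqref{form}, each $y$-derivative of $K(x/R,y)$ is therefore bounded there, uniformly in $R$. Hence
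$$
|(-\Delta)^m\psi_R|\le C_xR^{\ell-d-2m}=C_xR^{-N-\ell}.
$$
So the last term in \eqref{split} tends to $0$ as $R\to\infty$: on $\R^N_+$ because $\ell>0$ and $u$ is bounded, and on $\R^N$ by Lemma~\ref{mean}. As $G\,g(u)\ge0$, the first term tends to the asserted integral.
\end{proof}

\section{Proof of the Liouville theorem}\label{sec:liouville}

Suppose that $u\not\equiv0$ in Theorem~\ref{liouville}. Then $u>0$ in $D$ by Proposition~\ref{rep}, and after multiplying $u$ by a constant we may assume $g(u)=u^q$. The function $U=u/\rho$ belongs to $C^1(\overline D)$. Indeed, on the half-space Taylor's formula gives
$$
U(x)=\frac1{(m-1)!}\int_0^1(1-\tau)^{m-1}(\partial_1^mu)(\tau x_1,x_2,\ldots,x_N)\,d\tau .
$$
Proposition~\ref{rep} now reads
\begin{equation}\label{U}
U(x)=\int_DK(x,y)\,U(y)^q\rho(y)^{q+1}\,dy,\qquad x\in D .
\end{equation}
By \eqref{form}, $K(x,y)\ge c(|x|+|y|)^{-d}$. Integrating only over $D_1$ and using continuity, we obtain
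\begin{equation}\label{lower}
U(x)\ge c\,(1+|x|)^{-d}\qquad\text{on }\overline D,\qquad c>0 .
\end{equation}

Let $S=\overline D\cap\mS^{N-1}$, with counting measure if $N=1$, and define
$$
\eps=\sigma/q>0,\qquad w(t,\theta)=e^{(\eps+d/2)t}\,U(e^t\theta),\qquad(t,\theta)\in\R\times S .
$$
By \eqref{form}, $K(e^t\theta,e^s\omega)=e^{-d(t+s)/2}\,\Gamma(t-s,\theta,\omega)$, where
$$
\Gamma(\tau,\theta,\omega)=\int_{[0,1]}\bigl(2\cosh\tau-2\,\theta\cdot\omega+4z\theta_1\omega_1\bigr)^{-d/2}\,d\mu(z).
$$
This kernel is even in $\tau$, decreasing in $|\tau|$, and bounded below by a positive constant for $|\tau|\le1$. Substitute $y=e^s\omega$ in \eqref{U}. The powers of $e^s$ cancel, because
$$
N+\ell(q+1)-\tfrac d2-q\bigl(\eps+\tfrac d2\bigr)=\sigma-q\eps=0 .
$$
With $d\hat\omega=\rho(\omega)^{q+1}d\omega$ we arrive at
\begin{equation}\label{cyl}
e^{-\eps t}w(t,\theta)=\int_\R\int_S\Gamma(t-s,\theta,\omega)\,w(s,\omega)^q\,d\hat\omega\,ds,\qquad\theta\in S\cap D .
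\end{equation}

Consider the mean slope of $\log w$ over the interval $[\lambda-r,\lambda+r]$,
\begin{equation}\label{Q}
Q(\lambda,r,\theta)=\frac12\int_{-1}^1(\partial_t\log w)(\lambda+\tau r,\theta)\,d\tau .
\end{equation}
It is continuous on $\R\times[0,\infty)\times S$, and
$$
w(\lambda+r,\theta)=e^{2rQ(\lambda,r,\theta)}\,w(\lambda-r,\theta).
$$

\begin{lemma}\label{gain}
Let $\lambda\in\R$. If $Q(\lambda,\cdot,\cdot)\ge0$ on $[0,\infty)\times S$, then $Q(\lambda,\cdot,\cdot)\ge\eps$ there.
\end{lemma}

\begin{proof}
Let $r>0$ and $\theta\in S\cap D$. Splitting the integral in \eqref{cyl} at $s=\lambda$ and suppressing the arguments $\theta,\omega$ of $\Gamma$, we find
\begin{multline*}
e^{-\eps(\lambda+r)}w(\lambda+r,\theta)-e^{-\eps(\lambda-r)}w(\lambda-r,\theta)\\
=\int_0^\infty\!\!\int_S\bigl[\Gamma(r-s)-\Gamma(r+s)\bigr]\bigl[w(\lambda+s,\omega)^q-w(\lambda-s,\omega)^q\bigr]\,d\hat\omega\,ds .
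\end{multline*}
The first bracket is nonnegative since $|r-s|\le r+s$, and the second is nonnegative by hypothesis. Hence $Q(\lambda,r,\theta)\ge\eps$. The cases $r=0$ and $\theta\in\partial D$ follow by continuity.
\end{proof}

\begin{lemma}\label{compact}
For every $\Lambda\in\R$, the set of all $(\lambda,r,\theta)$ with $\lambda\le\Lambda$ and $Q(\lambda,r,\theta)\le0$ is compact.
\end{lemma}

\begin{proof}
The set is closed, so it suffices to bound it. At $x=e^t\theta$ we have $\partial_t\log w=\eps+\frac d2+x\cdot\nabla U(x)/U(x)$. Since $U$ is positive and $C^1$ near the origin, this is positive for all $t\le t_0$, with $t_0$ independent of $\theta$. A point of the set therefore has $\lambda+r>t_0$, and \eqref{lower} gives $U(e^{\lambda+r}\theta)\ge c\,e^{-d(\lambda+r)}$. Also $U(e^{\lambda-r}\theta)\le C$, because $\lambda-r\le\Lambda$. Consequently
$$
1\ge\frac{w(\lambda+r,\theta)}{w(\lambda-r,\theta)}\ge\frac cC\,e^{(2\eps+d)r-d(\lambda+r)}\ge\frac cC\,e^{2\eps r-d\Lambda}.
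$$
This bounds $r$, and then $t_0-r<\lambda\le\Lambda$ bounds $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville} (completed)]
Suppose that $Q\le0$ somewhere. By Lemma~\ref{compact} there is such a point $(\lambda,r,\theta)$ with least $\lambda$. Then $Q(\lambda',\cdot,\cdot)>0$ for all $\lambda'<\lambda$, and hence $Q(\lambda,\cdot,\cdot)\ge0$. Lemma~\ref{gain} gives $Q(\lambda,r,\theta)\ge\eps>0$, a contradiction.

Thus $Q>0$ everywhere, and $r=0$ shows that $w$ increases in $t$. So $W(t)=\min_Sw(t,\cdot)$ is positive and nondecreasing. Keeping only $t\le s\le t+1$ in \eqref{cyl}, we get $e^{-\eps t}W(t)\ge c\,W(t)^q$ with $c>0$ independent of $t$. For $t\ge0$ this means
$$
0<W(0)^{q-1}\le W(t)^{q-1}\le c^{-1}e^{-\eps t},
$$
which fails for large $t$. Hence $u\equiv0$.
\end{proof}

This also completes the proof of Theorem~\ref{main}.

\section{Appendix: the critical exponent in the half-space}

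Nothing above depends on this section. For $\sigma=0$ the gain in Lemma~\ref{gain} vanishes, but strictness is restored if the centre of the spheres is placed outside the half-space. The kernel comparison below is a variant of the one in \cite{BGW}.

\begin{proposition}
For $D=\R^N_+$ and $N>2m$, Theorem~\ref{liouville} also holds with $q=\frac{N+2m}{N-2m}$.
\end{proposition}

\begin{proof}
Let $u\not\equiv0$. The derivation of \eqref{U} and \eqref{lower} did not use $\sigma>0$. So we may assume $u=\int G(\cdot,y)u(y)^q\,dy$ and $u=x_1^mU$ with $0<U\in C^1(\overline D)$. Extend $u$ by zero, fix $P$ with $P_1<0$, and define on $\R\times\mS^{N-1}$
$$
v(t,\theta)=e^{(N-2m)t/2}u(P+e^t\theta),\qquad\beta(t,\theta)=(\theta_1+P_1e^{-t})_+ .
$$
Then $\beta$ is nondecreasing in $t$, and $v>0$ exactly where $\beta>0$. Replacing $z$ by $e^{t+s}z$ in the second line of \eqref{boggio}, we obtain
$$
v(t,\theta)=\int_0^\infty\!\!\int_{\mS^{N-1}}\int_\R\phi(t-s)\,\chi(t,s)\,v(s,\omega)^q\,ds\,d\omega\,dz .
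$$
Here $\phi(\tau)=\kappa z^{m-1}(2\cosh\tau-2\,\theta\cdot\omega+z)^{-N/2}$, and $\chi(t,s)$ is the indicator of $z<4\beta(t,\theta)\beta(s,\omega)$, which is nondecreasing in $t$ and in $s$. Define $Q$ by \eqref{Q}, with $v$ in place of $w$, on the relatively open set $X=\{(\lambda,r,\theta):r\ge0,\ \beta(\lambda-r,\theta)>0\}$.

\smallskip
\emph{Step 1: $\{Q\le0,\ \lambda\le\Lambda\}$ is a compact subset of $X$.} On $X$ we have $\lambda-r>\log|P_1|$, so $\lambda\le\Lambda$ bounds both $\lambda$ and $r$. The points $x=P+e^t\theta$ with $|t-\lambda|\le r$ then stay in a bounded set, on which $\partial_t\log v\ge m|P_1|/x_1-C$. If $\xi>0$ is the value of $x_1$ at $t=\lambda-r$, it follows that
$$
Q\ge\frac{m|P_1|}2\int_0^2\frac{d\tau}{\xi+C\tau}-C\to\infty\qquad\text{as }\xi\to0 .
$$
So $\xi$ stays away from $0$ on our set, which proves the claim.

\smallskip
\emph{Step 2: if $Q(\lambda,\cdot,\cdot)\ge0$ wherever it is defined, then it is positive there.} For $s>0$ put $F_\pm=v(\lambda\pm s,\omega)^q$, so that $F_+\ge F_-$. Write $\chi_{\pm\pm}=\chi(\lambda\pm r,\lambda\pm s)$, with independent signs. The difference $v(\lambda+r,\theta)-v(\lambda-r,\theta)$ is the integral over $s>0$, $\omega$ and $z$ of
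$$
\phi(s-r)\bigl(\chi_{++}F_+-\chi_{--}F_-\bigr)-\phi(s+r)\bigl(\chi_{-+}F_+-\chi_{+-}F_-\bigr).
$$
By the monotonicity of $\chi$, the quantity
$$
E=\chi(\lambda,\lambda+s)F_+-\chi(\lambda,\lambda-s)F_-\ge0
$$
lies below the first bracket and above the second. Hence
$$
v(\lambda+r,\theta)-v(\lambda-r,\theta)\ge\iiint\bigl[\phi(s-r)-\phi(s+r)\bigr]E\,ds\,d\omega\,dz .
$$
Let $(\lambda,r,\theta)\in X$. For $\omega_1>\frac12$, large $s$ and small $z$ we have $F_-=0$ and $E=F_+>0$. This gives $Q>0$ if $r>0$. Dividing by $2r$ and letting $r\to0$, Fatou's lemma gives $\partial_tv(\lambda,\theta)\ge\iiint|\phi'(s)|E>0$, which is the case $r=0$.

\smallskip
As in Section~\ref{sec:liouville}, the two steps exclude a point with $Q\le0$ and least $\lambda$. So $Q>0$ on $X$. For $r=0$ this says
$$
\tfrac{N-2m}2\,u(x)+(x-P)\cdot\nabla u(x)>0\qquad\text{whenever }x_1>0>P_1 .
$$
Since $P_2,\ldots,P_N$ are arbitrary, $u$ depends only on $x_1$. In dimension one every $q>1$ is subcritical, so Theorem~\ref{liouville} gives $u\equiv0$, a contradiction.
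\end{proof}

\end{document}
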